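\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{geometry,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\boldsymbol{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The maximum rate of non-binary divisible codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest rate of a $\Delta$-divisible linear code over $\F_q$, $q\geq 3$, whenever $\Delta$ is a power of $q$ times an integer coprime to $q$. Over an odd prime field, this is every $\Delta$.
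With one exception, which comes from the ternary self-dual codes, the optimal codes are exactly the direct sums of repeated simplex codes.
The result replaces Ward's estimate in terms of the length by a sharp one.
As an application, we bound the dimension spanned by the holes of a partial spread.
\end{abstract}

\maketitle

\section{Introduction}

All codes considered here are linear. A code is \emph{$\Delta$-divisible} if all its Hamming weights are multiples of $\Delta$, and the \emph{rate} of an $[n,k]_q$ code is $k/n$.
We put $[j]_q=(q^j-1)/(q-1)$. The simplex code $\Sim_q(j)$ is the $[[j]_q,j]_q$ code whose columns represent all points of a projective space. Its only non-zero weight is $q^{j-1}$. The $t$-fold repetition of a code $C$ is written $t\cdot C$.

How large can the rate of a divisible code be? This question is as old as the subject.
The Gleason--Pierce--Ward theorem \cite{Ward81} settles when rate $\frac12$ occurs.
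The best general estimate known to us comes from Ward's divisible code bound \cite{Ward92}, see also \cite{Ward01,Liu06}. For a $q^a$-divisible $[n,k]_q$ code it gives
\begin{equation}\label{eq:ward}
	k\leq \frac{(a+1)\,n}{q^a}.
\end{equation}
Direct sums of simplex codes stay below this by the factor $1+q^{-1}+\dots+q^{-a}$.
We close the gap for all non-binary fields.

\begin{Theorem}\label{thm:main}
	Let $q\geq 3$ be a prime power and $\Delta=tq^a$, where $a\geq 0$ and $\gcd(t,q)=1$. Every $\Delta$-divisible $[n,k]_q$ code $C$ satisfies
	\[
		k\leq\frac{(a+1)\,n}{t\,[a+1]_q}.
	\]
	\begin{enumerate}[(i)]
		\item For $(q,a)\neq(3,1)$, equality holds if and only if $C$ is isomorphic to a direct sum of copies of $t\cdot\Sim_q(a+1)$.
		\item For $(q,a)=(3,1)$, equality holds if and only if $C$ is isomorphic to the $t$-fold repetition of a self-dual code.
	\end{enumerate}
\end{Theorem}

Some comments on the scope of Theorem~\ref{thm:main} are in order.
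\begin{enumerate}[(a)]
	\item The largest rate of a $9$-divisible ternary code is $\frac3{13}$, and that of a $4$-divisible quaternary code is $\frac25$. The estimate \eqref{eq:ward} gives $\frac13$ and $\frac12$.
	\item If $q$ is an odd prime, all divisors are covered. If $q$ is not a prime, the theorem leaves out those $\Delta$ whose part in the characteristic is not a power of $q$. We do not determine the maximum rate for these, but see Remark~\ref{rem:other}.
	\item The statement fails for $q=2$, where the first order Reed--Muller codes beat the simplex codes. For binary codes we refer to Liu \cite{Liu10}.
\end{enumerate}

Our starting point is the classification by Kiermaier and Kurz \cite{KK} of the $\Delta$-divisible codes spanned by words of weight $\Delta$.
They compare a word $b$ of weight $\Delta$ with all multiples of another such word $e$. Divisibility then forces the ratios $b_i/e_i$ to be evenly distributed, and the code can be built up one word at a time.
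We make the same comparison for a word $e$ of minimal support and arbitrary weight. The distribution is now even only modulo $\Delta$.
The main work is to show that this still limits the dimension of the code on the support of $e$. The code is then taken apart one support at a time.
In the extremal case all minimal supports have size $\Delta$, and the classification of \cite{KK} finishes the proof.

Further related work includes the linear versions of Kneser's theorem \cite{HLX,MZ}, from which we borrow the transform that replaces two spaces by an intersection and a sum. For prime $q$ and $a=1$, the inequality of Theorem~\ref{thm:main} can also be derived from \cite{MZ}.
Recent progress on divisible codes concerns the divisors of Griesmer codes \cite{DZ,Zhang} and the possible lengths \cite{Kurz}, rather than the rate.

\section{Preliminaries}

We use the following two results. The first is \cite[Th.~1]{Ward81}, and the second is the non-binary part of \cite[Th.~1]{KK}.

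\begin{Lemma}\label{lem:repeat}
	If $\gcd(t,q)=1$ and $u$ is a power of the characteristic of $\F_q$, then every $tu$-divisible code over $\F_q$ is, apart from zero positions, isomorphic to the $t$-fold repetition of a $u$-divisible code.
\end{Lemma}

\begin{Lemma}\label{lem:KK}
	For $q\geq3$, a $q^a$-divisible code over $\F_q$ that is spanned by words of weight $q^a$ is, apart from zero positions, isomorphic to a direct sum of codes $q^{a+1-j}\cdot\Sim_q(j)$ with $1\leq j\leq a+1$.
\end{Lemma}

Let $p$ be a prime and $P=p-1$. A \emph{weighted set} $(\Gamma,y)$ is a non-empty subset $\Gamma$ of an affine space over $\F_p$ with a function $y\colon\Gamma\to\F_p^\times$.
Subsets carry the restricted weights unless stated otherwise.
Let $\A(\Gamma)$ be the space of restrictions of affine functions to $\Gamma$. Its dimension is one more than the dimension of the affine span of $\Gamma$.
The \emph{level} of a function $f\colon\Gamma\to\F_p$ is
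\[
	\lambda(f)=\min\Bigl\{\deg Q \Bigm| Q\text{ a polynomial with }\sum_{x\in\Gamma}y(x)f(x)Q(x)\neq0\Bigr\}.
\]
It is finite for $f\neq0$, and $\lambda(0)=\infty$. We call $\lambda(\one)$ the \emph{strength} of $(\Gamma,y)$. Clearly
\[
	\lambda(f+g)\geq\min\{\lambda(f),\lambda(g)\}\qquad\text{and}\qquad\lambda(fb)\geq\lambda(f)-1\quad\text{for }b\in\A(\Gamma).
\]
A function supported in $S\subseteq\Gamma$ has the same level on $S$ as on $\Gamma$. We write $\one_S$ for the indicator function of $S$.

A basis of $\A(\Gamma)$ is \emph{adapted} if, for every $h$, it contains a basis of the subspace $\{b\mid\lambda(b)\geq h\}$.
For a non-decreasing function $\varphi$ on $\Z$, let $\Phi_\varphi(\Gamma)=\sum_i\varphi(\lambda(b_i))$, where $(b_i)$ is an adapted basis. For any other basis the corresponding sum is at most $\Phi_\varphi(\Gamma)$.

\begin{Lemma}\label{lem:levels}
	Let $(\Gamma,y)$ have strength $H$. In an adapted basis, all levels are at least $H-1$, at least one equals $H$, and at least $\lceil H/P\rceil$ equal $H-1$.
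\end{Lemma}

\begin{proof}
	The first two claims follow from $\lambda(b\cdot\one)\geq H-1$ and $\one\in\A(\Gamma)$.
	Take a shortest product of basis elements with non-zero weighted sum. It has $H$ factors, each of level at most $H-1$. As $b^p=b$, no factor occurs more than $P$ times.
\end{proof}

The duality and the minimum weight of generalized Reed--Muller codes \cite{DGM} give the next lemma.

\begin{Lemma}\label{lem:rm}
	If $(\Gamma,y)$ has strength $H$ and $\Gamma\subseteq\F_p^d$, then $y$, extended by zero, is a polynomial function of degree at most $dP-H$. If $H\geq aP+j$ with $0\leq j\leq P$, then $\#\Gamma\geq(j+1)p^a$.
\end{Lemma}

Let $\zeta$ be a complex primitive $p$th root of unity. An integer-valued function $\M$ on a finite vector space over $\F_p$ is \emph{$r$-balanced} if
$\sum_x\M(x)\zeta^{b(x)}\in p^r\Z[\zeta]$ for all affine functions $b$.
The following is a form of Ward's polarization argument \cite{Ward90}.

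\begin{Lemma}\label{lem:polar}
	If $\M$ is $r$-balanced and $\Gamma=\{x\mid p\nmid\M(x)\}$ is non-empty, then $(\Gamma,\M\bmod p)$ has strength at least $rP$.
\end{Lemma}

\begin{proof}
	Let $\pi=\zeta-1$, so that $p$ is a unit times $\pi^P$. For affine functions $b_1,\dots,b_j$, expanding the product shows that $\pi^{rP}$ divides $\sum_x\M(x)\prod_i(\zeta^{b_i(x)}-1)$.
	Modulo $\pi^{j+1}$, this sum is $\pi^j\sum_x\M(x)\prod_ib_i(x)$. So the last sum vanishes in $\F_p$ if $j<rP$.
\end{proof}

\section{The bound}

We first bound the dimension of a weighted set in terms of its size and strength. The characteristics $2$ and $3$ need their own arguments. Divisible codes return in Subsection~\ref{sec:codes}.

\subsection{Characteristic at least five}

Let $p\geq5$. We define $W\colon\Z\to\mathbb{R}$ by $W(h)=1$ for $h\leq1$, and otherwise by
\begin{equation}\label{eq:W}
	W\bigl((a-1)P+j\bigr)=\delta_a\Bigl(j+\frac a{a+1}\Bigr),\qquad \delta_a=\frac{p^a}{(a+1)P}\qquad(a\geq1,\ 1\leq j\leq P).
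\end{equation}
At $h=1$, the formula \eqref{eq:W} would give the smaller value $3p/(4P)$.
Our aim is the inequality $\Phi_W(\Gamma)\leq\#\Gamma$. The values of $W$ are chosen such that it is an equality for affine subspaces with constant weights. Put
\[
	g_m(h)=mW(h)-W(h+m-1),\qquad F_H(m)=g_m(H)+\lceil H/P\rceil\, g_m(H-1)-W(H+m-2).
\]

\begin{Lemma}\label{lem:W}\leavevmode
	\begin{enumerate}[(i)]
		\item $W$ is non-decreasing and convex.
		\item $g_m(h)\geq0$ for $1\leq m\leq p$ and all $h$. Moreover, $g_2(h)\geq p^2/(6P^2)$ for $h\geq1$.
		\item $F_H(p)\geq0$ for all $H\geq0$.
		\item $F_H(2)\geq0$ for all $H\geq0$ except $H=2$, where $F_2(2)=(p-8)/(4P)$.
	\end{enumerate}
\end{Lemma}

\begin{proof}
	(i) We have $0<W(2)-W(1)\leq\delta_1$, and the increments within the $a$th range of \eqref{eq:W} are otherwise $\delta_a$. Between two ranges,
	\[
		\frac{W(aP+1)-W(aP)}{\delta_a}=\frac{p(a^2+a-1)}{(a+2)^2}+\frac1{a+1}.
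	\]
	For $p\geq5$ and $a\geq1$, this lies between $1$ and $p(a+1)/(a+2)=\delta_{a+1}/\delta_a$.

	(ii) For $h\leq0$ we have $W(h+P)\leq W(P)\leq p$, so $g_p(h)\geq0$. For $h=(a-1)P+j\geq1$, since $a/(a+1)^2$ decreases,
	\[
		g_p(h)\geq\frac{p^{a+1}j}{P(a+1)(a+2)}\geq\frac{p^2}{6P}.
	\]
	Now use that $g_m(h)$ is concave in $m$ and vanishes at $m=1$.

	(iii) With $V(H)=W(H)+\lceil H/P\rceil W(H-1)$ we have $F_H(p)=pV(H)-V(H+P)$. Here $V(0)=1$, and for $a\geq0$
	\[
		V(aP+j)=\frac{p^{a+1}j}P\quad(2\leq j\leq P),\qquad
		V(aP+1)=\frac{p^a}P\Bigl(p+\frac{p(2a+3)}{(a+2)^2}-\frac1{a+1}\Bigr),
	\]
	except that $V(1)$ and $V(2)$ are larger than these expressions.
	When $a$ grows by one, the bracket drops by at least $\frac p{(a+2)(a+3)}-\frac1{(a+1)(a+2)}>0$. The claim follows.

	(iv) With $a=\lceil H/P\rceil$ we have $F_H(2)=2aW(H-1)-(a-1)W(H)-W(H+1)$.
	For $H=0,1,2$ this equals $0$, $2-\frac{5p}{4P}$ and $2-\frac{7p}{4P}$, respectively. For $H=(a-1)P+j\geq3$,
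	\[
		\frac{F_H(2)}{\delta_a}=
		\begin{cases}
			\frac{2a+1}{a+1}-\frac{2(a+1)}{pa}&\text{if }j=1,\\[2pt]
			a\bigl(j-2+\frac a{a+1}\bigr)-1&\text{if }1<j<P,\\[2pt]
			\frac{p(a+1)^3}{(a+2)^2}-(2a+1)&\text{if }j=P.
		\end{cases}
	\]
	All three are positive, since $p\geq 5$ and $(a,j)\neq(1,2)$.
\end{proof}

The next lemma splits a weighted set along the values of a function of minimal support.
Its proof uses reduced bases of polynomial modules \cite{Forney}. Inequality \eqref{eq:major} is an elementary form of the semicontinuity of splitting types of vector bundles, compare \cite{Shatz}.

\begin{Lemma}\label{lem:split}
	Let $(\Gamma,y)$ be a weighted set with $\#\Gamma\geq2$, and let $e\in\A(\Gamma)\setminus\{0\}$ have inclusion-minimal support. Suppose that $e$ takes $m$ values, and put $S_\mu=e^{-1}(\mu)$. Then $m\geq2$, $S_0\neq\emptyset$ and
	\[
		\Phi_W(\Gamma)\leq\Phi_W(S_0)+W(\lambda(e))+\sum_{\mu\in e(\Gamma)\setminus\{0\}}\Phi_\sigma(S_\mu),
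		\qquad\text{where }\sigma(h)=\frac{W(h+m-1)-W(h)}{m-1}.
	\]
\end{Lemma}

\begin{proof}
	Let $\A=\A(\Gamma)$ and $k=\dim\A\geq2$. By minimality, the elements of $\A$ vanishing on $S_0$ are the multiples of $e$. So $S_0\neq\emptyset$, $m\geq2$ and $\dim\A(S_0)=k-1$. The function $\sigma$ is non-decreasing because $W$ is convex.

	Let $b_1,\dots,b_k$ be an adapted basis with levels $\ell_1,\dots,\ell_k$. For rational functions $u_i\in\F_p(z)$ put $v(\sum u_ib_i)=\min_i(\ell_i-\deg u_i)$.
	For a polynomial $f=\sum_jz^jf_j\in\A[z]$, this means $v(f)=\min_j(\lambda(f_j)-j)$.
	Hence the function $f(e)=\sum_je^jf_j$ on $\Gamma$ satisfies $\lambda(f(e))\geq v(f)$.

	The $\F_p[z]$-module $M=\{f\in\A[z]\mid f(e)=0\}$ contains $(z^p-z)\A[z]$, so it is free of rank $k$.
	Choose a basis $p_1,\dots,p_k$ of $M$ for which the sum of the numbers $m_i=v(p_i)$ is maximal, ordered such that $m_1\geq\dots\geq m_k$.
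	The \emph{leading vector} of $f=\sum u_ib_i$ consists of the coefficients of $z^{\ell_i-v(f)}$ in the $u_i$.
	The leading vectors of the $p_i$ are independent. Indeed, a relation with coefficients $\gamma_i$ and last non-zero coefficient $\gamma_j$ would let us replace $p_j$ by $\sum_i\gamma_iz^{m_i-m_j}p_i$, increasing $m_j$. Therefore
	\begin{equation}\label{eq:reduced}
		v\Bigl(\sum u_ip_i\Bigr)=\min_i(m_i-\deg u_i)\qquad\text{for all }u_i\in\F_p(z).
	\end{equation}

	For $\mu\in\F_p$ let $N_\mu=\{\alpha\in\F_p^k\mid\sum\alpha_ip_i(\mu)=0\}$. For $\alpha\in N_\mu$, the quotient $f_\alpha=\sum\alpha_ip_i/(z-\mu)$ lies in $\A[z]$.
	As $(e-\mu)f_\alpha(e)=0$, we have $f_\alpha(e)=f_\alpha(\mu)\one_{S_\mu}$.
	The linear map $N_\mu\to\A\one_{S_\mu}$, $\alpha\mapsto f_\alpha(e)$, is injective, since $f_\alpha\in M$ forces $\alpha=0$.
	It is also surjective. Given $b\in\A$, put $f=(1-(z-\mu)^P)b$, so that $f(e)=b\one_{S_\mu}$ and $(z-\mu)f=\sum u_ip_i\in M$. Then $\alpha=(u_i(\mu))_i$ lies in $N_\mu$, and $f-f_\alpha\in M$.

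	Let $R_i$ be the set of all $\mu$ such that some $\alpha\in N_\mu$ has its last non-zero entry at position $i$. Then $R_i\subseteq e(\Gamma)$. Taking an echelon basis of $N_\mu$ and using \eqref{eq:reduced}, we find:
	\begin{equation}\label{eq:fibre}
		\A(S_\mu)\text{ has a basis indexed by }\{i\mid\mu\in R_i\}\text{ whose member }i\text{ has level at least }m_i+1.
	\end{equation}

	Put $t_i=m_i+\#R_i$ and $x_+=\max\{x,0\}$. We claim that for every integer $c$
	\begin{equation}\label{eq:major}
		\sum_i(\ell_i-c+1)_+\leq\sum_i(t_i-c+1)_+.
	\end{equation}
	The left side is the dimension of $\{f\in\A[z]\mid v(f)\geq c\}$. Write such an $f$ as $\sum u_ip_i$.
	Since $(z^p-z)f\in M$, the finite poles of the $u_i$ are simple and lie in $\F_p$. The vector of residues at $\mu$ belongs to $N_\mu$.
	So if $u_{i+1}=\dots=u_k=0$, the finite poles of $u_i$ lie in $R_i$. Also $\deg u_i\leq m_i-c$ by \eqref{eq:reduced}.
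	Such functions $u_i$ form a space of dimension $(t_i-c+1)_+$, which proves \eqref{eq:major}.
	By convexity, $W(h)=1+\sum_{c\geq1}\omega_c(h-c+1)_+$ with $\omega_c\geq0$. Hence $\Phi_W(\Gamma)\leq\sum_iW(t_i)$.

	As $\dim N_0=k-1$, there is exactly one index $i_0$ with $0\notin R_{i_0}$.
	Then $p_{i_0}(0)$ is non-zero and vanishes on $S_0$. So it is a multiple of $e$, and $m_{i_0}\leq\lambda(e)$.
	Let $r_i=\#(R_i\setminus\{0\})\leq m-1$. Convexity gives
	\[
		W(t_i)\leq W(m_i+1)+r_i\,\sigma(m_i+1)\quad(i\neq i_0),\qquad
		W(t_{i_0})\leq W(\lambda(e))+r_{i_0}\,\sigma(m_{i_0}+1).
	\]
	Summing over $i$ and applying \eqref{eq:fibre} proves the lemma.
\end{proof}

\begin{Theorem}\label{thm:five}
	For $p\geq5$, every weighted set satisfies $\Phi_W(\Gamma)\leq\#\Gamma$.
\end{Theorem}

\begin{proof}
	We use induction on $\#\Gamma$. A single point has $\Phi_W=W(0)=1$. Otherwise apply Lemma~\ref{lem:split}.
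	Fix a non-zero value $\mu$ of $e$, and let $S=S_\mu$ have strength $H$.
	By interpolation, $\one_S$ is $e$ times a polynomial in $e$ of degree $m-2$. Hence $\lambda(e)\leq H+m-2$.
	Since $\Phi_W(S_0)\leq\#S_0$ and there are $m-1$ values $\mu$, it suffices to show
	\[
		(m-1)\Phi_\sigma(S)+W(H+m-2)\leq(m-1)\#S.
	\]
	If $\ell_i$ are the levels of an adapted basis of $\A(S)$, this reads
	\[
		\Psi(m):=(m-1)\bigl(\#S-\Phi_W(S)\bigr)+\sum_ig_m(\ell_i)-W(H+m-2)\geq0.
	\]
	For fixed $S$, the function $\Psi$ is concave, so only $m=2$ and $m=p$ have to be checked.
	By induction and Lemmas~\ref{lem:levels} and~\ref{lem:W}(ii), we have $\Psi(m)\geq F_H(m)$.
	By Lemma~\ref{lem:W}, this leaves $m=H=2$ and $p\in\{5,7\}$, where $F_2(2)\geq-\frac3{16}$.

	If $\dim\A(S)=2$, then $\#S\geq3$ and $\Phi_W(S)=W(2)+1\leq\frac{41}{16}$. So $\Psi(2)\geq F_2(2)+\frac7{16}>0$.
	Otherwise the basis has a further element, of level at least $1$. Then $\Psi(2)\geq\frac{p-8}{4P}+\frac{p^2}{6P^2}>0$.
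\end{proof}

\subsection{Characteristic three}

Let $p=3$. Here we only keep track of three consecutive levels at a time.
A \emph{configuration of type $s$} is a weighted set $(\Gamma,y)$ with subspaces $D\subseteq E\subseteq X\subseteq\A(\Gamma)$ such that, for all $b\in X$,
\[
	\lambda(fb)\geq s-1\ \ (f\in D),\qquad\lambda(fb)\geq s-2\ \ (f\in E),\qquad\lambda(fb)\geq s-3\ \ (f\in X).
\]
A triple $w=(w_0,w_1,w_2)$ is \emph{$s$-admissible} if all configurations of type $s$ satisfy
\[
	w(D,E,X):=w_0\dim D+w_1\dim(E/D)+w_2\dim(X/E)\leq\#\Gamma.
\]
This property is inherited by componentwise smaller triples. Put $K_0=1$, $G_0=\frac12$, and for $r\geq1$
\[
	G_r=\frac{3^r}{r+2},\qquad L_r=\frac{2r+1}{3r}\,G_r,\qquad K_r=\frac{3^r-1}{r+1}.
\]
Each of the three sequences grows by a factor of at most $3$ per step, and $\frac23G_r\leq L_r\leq G_r$. For $r\geq2$ one checks directly that
\begin{equation}\label{eq:num}
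	G_r-L_r\leq G_{r-1}\leq L_r\leq2G_{r-1},\qquad 2K_{r-1}\leq K_r\leq3G_{r-1},\qquad K_{r-1}\leq2L_{r-1}.
\end{equation}

\begin{Lemma}\label{lem:triples}
	For $r\geq1$, the triples $\mathbf o_r=(G_r,L_r,G_{r-1})$ and $\mathbf u_r=(K_r,K_{r-1},K_{r-1})$ are $(2r-1)$-admissible, and $\mathbf e_r=(2G_r,G_r,L_r)$ is $2r$-admissible.
\end{Lemma}

\begin{proof}
	The entries of $\mathbf o_1$ and $\mathbf u_1$ are at most $1$, so these cases are trivial.
	In type $2$, the spaces $D$ and $X$ are orthogonal under a non-degenerate form. So $\dim D+\dim X\leq\#\Gamma$, which is the claim for $\mathbf e_1=(2,1,1)$.

	Now let $s\in\{2r-1,2r\}$ with $r\geq2$, and let $w$ be one of the triples for $s$. We use induction on $s$, and for fixed $s$ on $\#\Gamma+\dim\A(\Gamma)$.
	The inequalities above give, componentwise,
	\[
		\tfrac12\mathbf o_r,\ \tfrac12\mathbf u_r\leq\mathbf e_{r-1},\qquad\tfrac12\mathbf e_r\leq\mathbf o_r,\qquad
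		\tfrac13\mathbf o_r\leq\mathbf o_{r-1},\qquad\tfrac13\mathbf u_r\leq\mathbf u_{r-1},\qquad\tfrac13\mathbf e_r\leq\mathbf e_{r-1}.
	\]
	So $\frac12w$ is $(s-1)$-admissible and $\frac13w$ is $(s-2)$-admissible.

	\emph{Step 1: We may assume $D\neq0$.}
	Let $D=0$. Then $(E,X,X)$ has type $s-1$. This settles $w=\mathbf e_r$ by means of $\mathbf o_r$, and $w=\mathbf o_r$ by means of $\mathbf e_{r-1}$.
	For $w=\mathbf u_r$, apply $\mathbf u_{r-1}$ to $(X,X,X)$, which has type $s-2$.

	\emph{Step 2: We may assume $X+\langle\one\rangle=\A(\Gamma)$.}
	Otherwise, choose coordinates on the affine span of $\Gamma$ such that the functions in $X$ do not depend on the last coordinate $\xi$.
	For a line $l$ in direction $\xi$ that meets $\Gamma$, let $j\in\{0,1,2\}$ be minimal with $\sum_{l\cap\Gamma}y\xi^j\neq0$. Then $l$ contains at least $j+1$ points of $\Gamma$.
	The lines with a given $j$, weighted by these sums, form a weighted set $\Gamma_j$ in a space of smaller dimension (or the empty set).

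	Restrict to $\Gamma_j$ those elements of $D$, $E$ and $X$ that vanish on all $\Gamma_i$ with $i<j$.
	Testing against $\xi^j$ times polynomials in the other coordinates shows that this gives a configuration of type $s-j$.
	The dimensions add up over $j$, so $w(D,E,X)\leq\#\Gamma_0+2\#\Gamma_1+3\#\Gamma_2\leq\#\Gamma$.

	\emph{Step 3: Removing a minimal support.}
	Every $d\in D$ now has level at least $s$. Indeed, $d$ is orthogonal to all products of $1,\dots,s-1$ elements of $X$, and also to $\one$ because $d=d\cdot d^2$ and $s\geq3$.
	Choose $e\in D\setminus\{0\}$ with minimal support $S$. Put $T=\Gamma\setminus S$ and $k=\dim\A(S)$. The weighted set $(S,ye)$ has strength at least $s$.

	Let $X^T$ and $E^T$ consist of the elements of $X$ and $E$ that vanish on $S$, regarded as functions on $T$. Let $F=\{d\in D\mid\lambda(d\one_S)\geq s-1\}$ and
	\[
		X'=X^T+D|_T,\qquad D'=X^T\cap D|_T,\qquad E'=E^T+F|_T+D'.
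	\]
	We check that $(D',E',X')$ has type $s$ on $T$.
	A product with a factor from $X^T$ is unchanged if the other factor $d|_T$ is replaced by $d$.
	This handles $X^TX'$, $E^TX'$ and $D'X^T$, and also $D'D|_T$ if we regard the first factor as an element of $X^T$.
	For $d,d'\in D$, the function $dd'\one_T=dd'(1-e^2)$ has level at least $s-3$.
	Finally, $\lambda(d\one_T)\geq s-1$ for $d\in F$, which handles $F|_TX'$.

	By induction, it remains to show that the loss $\Lambda=w(D,E,X)-w(D',E',X')$ is at most $\#S$.
	Each of $D$, $E$, $X$ loses at most $k$ dimensions. The kernel of $D\to D|_T$ is $\langle e\rangle$, and $E^T\cap F|_T\subseteq D'$. Hence
	\begin{align}
		\dim X'+\dim D'&\geq\dim X+\dim D-k-1,\label{eq:XD}\\
		\dim E'+\dim D'&\geq\dim E+\dim D-k-1-\dim(D/F).\label{eq:ED}
	\end{align}

	\emph{Step 4: The case $s=2r-1$.}
	Let $\tau=\min\{w_2,w_0-w_1\}$. Then $w(D,E,X)$ is $\tau(\dim X+\dim D)$ plus a combination of $\dim D$, $\dim E$, $\dim X$ with non-negative coefficients of sum $w_0-2\tau$.
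	So $\Lambda\leq(w_0-\tau)k+\tau$ by \eqref{eq:XD}.

	By Lemma~\ref{lem:rm}, $\#S=2\cdot3^{r-1}x$ with $x\geq1$. Applying $\mathbf e_{r-1}$ on $(S,ye)$, with all three spaces equal to $\A(S)$, gives $k\leq(r+1)x$. Thus $\Lambda\leq((r+1)w_0-r\tau)x$.
	By \eqref{eq:num}, $\tau=G_r-L_r$ for $\mathbf o_r$ and $\tau=K_{r-1}$ for $\mathbf u_r$. In both cases $(r+1)w_0-r\tau=2\cdot3^{r-1}$, as required.

	\emph{Step 5: The case $s=2r$.}
	Write $G=G_r$ and $L=L_r$, and let $S_\pm=e^{-1}(\pm1)$. We have $\one_S=-\one_{S_\pm}\mp e$, and $\lambda(be)\geq s-1$ for affine $b$.
	So the three conditions $\lambda(b\one_S)\geq s-1$, $\lambda(b\one_{S_+})\geq s-1$ and $\lambda(b\one_{S_-})\geq s-1$ define the same subspace $U\subseteq\A(S)$. Let $c$ be its codimension. Then $\dim(D/F)\leq c$.
	As $w(D,E,X)=L(\dim X+\dim D)+(G-L)(\dim E+\dim D)$, the inequalities \eqref{eq:XD} and \eqref{eq:ED} give
	\[
		\Lambda\leq G(k+1)+(G-L)c.
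	\]

	Suppose $c>0$. Then both $S_\pm$ are non-empty. Their strength is at least $s-1$ because $\one_{S_\pm}=-(e^2\pm e)$, and it is exactly $s-1$ because $c>0$.
	The space $U$ contains the kernels of both restriction maps, so $U|_{S_\pm}$ has codimension $c$ in $\A(S_\pm)$. Lemma~\ref{lem:levels} gives $c\geq r$.
	Apply $\mathbf o_r$ to the configurations $(U|_{S_\pm},\A(S_\pm),\A(S_\pm))$, which have type $s-1$, and add the results. Since $3L-2G=G/r$, we obtain
	\[
		\#S\geq G(k-c)+2Lc=Gk+(G-L)c+Gc/r\geq\Lambda.
	\]

	Suppose $c=0$. We need $\#S\geq G(k+1)$. On $(S,ye)$, Lemma~\ref{lem:rm} gives $\#S\geq3^r$, and $\mathbf u_r$ gives $\#S\geq K_rk$.
	The first bound suffices for $k\leq r+1$. The second suffices for all $k\geq r+2$ if $3^r\geq(r+2)^2$, that is, if $r\geq3$.
	For $r=2$ we have $G=\frac94$ and $K_2=\frac83$, and the second bound suffices for $k\geq5$ after rounding up.
	For $r=2$ and $k=4$ it gives $\#S\geq11$. Here $S$ is the support of a polynomial of degree at most $2$ on $\F_3^3$ by Lemma~\ref{lem:rm}. The Chevalley--Warning theorem yields $3\mid\#S$, so $\#S\geq12>5G$.
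\end{proof}

If $\Gamma$ has strength at least $2r$, taking $D=E=X=\A(\Gamma)$ gives a configuration of type $2r-1$. This proves the following.

\begin{Theorem}\label{thm:three}
	For $p=3$, a weighted set of strength at least $2r$ satisfies $K_r\dim\A(\Gamma)\leq\#\Gamma$.
\end{Theorem}

\subsection{Characteristic two}

For the fields $\F_4,\F_8,\dots$ we need the following auxiliary estimate.

\begin{Lemma}\label{lem:two}
	For $p=2$ and $r\geq3$, a set of strength at least $r$ satisfies $2^r\dim\A(\Gamma)\leq(r+1)\#\Gamma$.
\end{Lemma}

\begin{proof}
	For $r=3$, the space $\A(\Gamma)$ is self-orthogonal. Let $r\geq4$ and $k=\dim\A(\Gamma)$.
	Consider pairs $A\subseteq B$ of spaces of functions on $\Gamma$ with $\one\in A$, $\A(\Gamma)\subseteq B$ and $\dim A+\dim B=2k$, such that every product of one element of $A$ and $r-2$ elements of $B$ has sum zero.
	The pair $A=B=\A(\Gamma)$ qualifies. Choose a pair with $\dim A$ minimal.

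	For $b\in B$, put $A'=\{f\in A\mid fb\in B\}$ and $B'=B+bA$. This pair qualifies, too. For the product condition, use $b^2=b$ and move the single remaining factor $b$ to the element of $A'$.
	So $A'=A$ for all $b$, that is, $AB\subseteq B$.

	The algebra generated by $A$ is spanned by the indicators of the blocks $\Gamma_1,\dots,\Gamma_u$ of a partition of $\Gamma$. We have $u\geq\dim A$ and $B=\bigoplus_iB\one_{\Gamma_i}$.
	Since $B$ separates points, it embeds each $\Gamma_i$ in an affine space as a set of strength at least $r-1$ with $\A(\Gamma_i)=B|_{\Gamma_i}$.
	By Lemma~\ref{lem:rm} and induction,
	\[
		2k\leq\sum_i\bigl(1+\dim B|_{\Gamma_i}\bigr)\leq\sum_i\frac{(1+r)\#\Gamma_i}{2^{r-1}}.\qedhere
	\]
\end{proof}

\subsection{Divisible codes}\label{sec:codes}

For $r\geq0$ we put
\[
	(\alpha_r,\beta_r)=
	\begin{cases}
		(W(rP),\,W(rP-1))&\text{if }p\geq5,\\
		(K_r,K_r)&\text{if }p=3,\\
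		\bigl(\frac{2^r}{r+1},\frac{2^r}{r+1}\bigr)&\text{if }p=2,\ r\geq3,\\
		(1,1)&\text{if }p=2,\ r\leq2.
	\end{cases}
\]
Then $\alpha_0=\beta_0=1$, $\alpha_r\geq\beta_r\geq1$, $\alpha_r\leq p\alpha_{r-1}$ and $\beta_r\leq p\beta_{r-1}$.
Theorem~\ref{thm:five} with Lemma~\ref{lem:levels}, Theorem~\ref{thm:three} and Lemma~\ref{lem:two} show that a weighted set of strength at least $rP$, whose affine span has dimension $d$, satisfies
\begin{equation}\label{eq:sets}
	\alpha_r+\beta_rd\leq\#\Gamma.
\end{equation}

\begin{Lemma}\label{lem:multi}
	A non-empty $r$-balanced multiset $\M$ whose affine span has dimension $d$ satisfies $\alpha_r+\beta_rd\leq\#\M$.
\end{Lemma}

\begin{proof}
	We first prove an auxiliary claim by induction on $r$. Let $\M$ be an $r$-balanced function that is non-negative outside the origin, and let its support span a linear space of dimension $d$. Then $\beta_rd\leq\sum_{x\neq0}\M(x)$.

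	This is clear for $r=0$. For $r\geq1$, let $V_0$ be the linear span of $\Gamma=\{x\mid p\nmid\M(x)\}$, and let $d_0=\dim V_0$.
	Lemma~\ref{lem:polar} and \eqref{eq:sets} give $\beta_rd_0\leq\#(\Gamma\setminus\{0\})$. Here we use $\alpha_r\geq1$ if $0\in\Gamma$, and $\alpha_r\geq\beta_r$ otherwise.
	The image of $\M$ modulo $V_0$ is $r$-balanced. Its values are divisible by $p$, including the one at the origin, as the total is. After division by $p$ it is $(r-1)$-balanced. By induction,
	\begin{equation}\label{eq:layer}
		\beta_r(d-d_0)\leq p\beta_{r-1}(d-d_0)\leq\sum_{x\notin V_0}\M(x).
	\end{equation}
	Adding the two estimates proves the claim.

	The lemma itself is clear for $r=0$. Let $r\geq1$. If all multiplicities are divisible by $p$, divide by $p$ and use induction.
	Otherwise translate such that $0\in\Gamma$. Then \eqref{eq:sets} gives $\alpha_r+\beta_rd_0\leq\#\Gamma$, and we add \eqref{eq:layer}.
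\end{proof}

For the next two lemmas, let $q=p^f\geq3$ be an odd prime or a power of $2$. Let $\Delta=q^a$ with $a\geq1$ and $(q,a)\neq(3,1)$. We put
\[
	\rho_a=\frac{a+1}{[a+1]_q},\qquad\theta=\frac{\rho_a}{\rho_{a-1}},\qquad\eta=\frac\theta{1-\theta}=\frac{a+1}{aq^a/[a]_q-1}.
\]
Note that $\theta\leq\frac12$ and $(1-\theta)(a+1)+\theta=\rho_a\Delta$.
The first lemma extends the comparison of \cite{KK} to words of arbitrary weight.

\begin{Lemma}\label{lem:support}
	Let $X$ be a code over $\F_q$, and let $e\in X\setminus\{0\}$ have support $S$. Suppose that $\wt(b+e)\equiv\wt(b)\pmod\Delta$ for all $b\in X$.
	Then $X|_S$ is $\frac\Delta q$-divisible, and $k=\dim X|_S$ satisfies
	\[
		(1-\theta)k+\theta\leq\rho_a\#S.
	\]
	The inequality is strict unless $\#S=\Delta$.
\end{Lemma}

\begin{proof}
	Taking $b=0$ shows $\#S=m\Delta$ for a positive integer $m$. Replacing $b$ by its multiples shows $\wt(b-\mu e)\equiv\wt(b)\pmod\Delta$ for all $\mu\in\F_q$.
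	Hence the numbers $n_\mu=\#\{i\in S\mid b_i=\mu e_i\}$ are all congruent modulo $\Delta$. In particular $qn_0\equiv\#S\equiv0\pmod\Delta$, which is the first claim.

	Let $\Tr\colon\F_q\to\F_p$ be the trace. For $i\in S$ and $\gamma\in\F_q$ with $\Tr\gamma=1$, consider the $\F_p$-linear form $b\mapsto\Tr(\gamma b_i/e_i)$ on $X$.
	These forms make up a multiset $\M$ of size $mp^r$, where $r=(a+1)f-1$.
	Every affine function on $\M$ is evaluation at some $b\in X$, as $b=e$ gives $\one$.
	The elements $\gamma$ span $\F_q$ over $\F_p$, so the affine span of $\M$ has dimension $fk-1$.
	The sum $\sum_\gamma\zeta^{\Tr(\gamma\mu)}$ equals $p^{f-1}\zeta^\mu$ for $\mu\in\F_p$, and it vanishes otherwise.
	So the character sum of $\M$ belonging to $b$ is $p^{f-1}\sum_{\mu\in\F_p}n_\mu\zeta^\mu$, which is divisible by $p^r$. Lemma~\ref{lem:multi} gives
	\[
		\alpha_r+\beta_r(fk-1)\leq mp^r.
	\]
	We have to deduce $k\leq(a+1)m+(m-1)\eta$, with strict inequality for $m\geq2$.

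	If $p=2$, then $r\geq3$, and we get $k\leq(a+1)m$.

	If $q=3$, then $r=a\geq2$, and we get $k\leq(a+1)m+\frac{(a+1)m}{3^a-1}$. For $m=1$, integrality gives $k\leq a+1$.
	For $m\geq2$ it suffices that $\frac{2(a+1)}{3^a-1}<\eta$. For $a=2$ this reads $\frac34<\frac67$, and for $a\geq3$ the left side is below $\frac12<\eta$.

	If $q=p\geq5$, then $r=a$, $\beta_a=\delta_a(P-\frac1{a+1})$ and $\alpha_a+a\beta_a=p^a$. Hence
	\[
		k\leq a+1+(m-1)\frac{p^a}{\beta_a}=(a+1)m+(m-1)\frac{a+1}{(a+1)P-1}.
	\]
	The last fraction is smaller than $\eta$, because $a+1<p^a$.
\end{proof}

\begin{Lemma}\label{lem:pair}
	Suppose that all $\frac\Delta q$-divisible codes over $\F_q$ have rate at most $\rho_{a-1}$.
	Let $D\subseteq X$ be codes of length $n$, where $X$ is $\frac\Delta q$-divisible and $\wt(b+d)\equiv\wt(b)\pmod\Delta$ for all $b\in X$ and $d\in D$. Then
	\[
		\theta\dim X+(1-\theta)\dim D\leq\rho_an.
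	\]
	In the case of equality, every non-zero word of $D$ with minimal support has weight $\Delta$.
\end{Lemma}

\begin{proof}
	For $D=0$, the claim is the hypothesis. Otherwise we use induction on $n$.
	Let $e\in D\setminus\{0\}$ have minimal support $S$, let $T$ be the complement of $S$, and let $k=\dim X|_S$.
	As before, let $X^T$ consist of the words of $X$ vanishing on $S$, regarded as words on $T$. Put
	\[
		X'=X^T+D|_T,\qquad D'=X^T\cap D|_T.
	\]
	For $b\in X^T$ and $d\in D$ we have
	\begin{equation}\label{eq:wt}
		\wt(b+d|_T)\equiv\wt(b)-\wt(d|_S)\pmod\Delta.
	\end{equation}
	So $X'$ is $\frac\Delta q$-divisible by Lemma~\ref{lem:support}.

	Let $u\in D'$ and $x=b+d|_T\in X'$. In \eqref{eq:wt}, we may add $u$ either to $b$ or to $d|_T$.
	This shows that $\wt(x+u)-\wt(x)$ modulo $\Delta$ depends neither on $d$ nor on $b$. It is therefore congruent to $\wt(u)$.
	Taking $x=\gamma u$ with $\gamma\notin\{0,-1\}$ gives $\wt(u)\equiv0\pmod\Delta$. So the pair $D'\subseteq X'$ satisfies the assumptions.

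	By the minimality of $S$, we have $\dim X'+\dim D'=\dim X+\dim D-k-1$. Moreover $\dim D'\geq\dim D-k$. Thus the quantity
	\[
		\theta\dim X+(1-\theta)\dim D=\theta(\dim X+\dim D)+(1-2\theta)\dim D
	\]
	drops by at most $(1-\theta)k+\theta$ when we pass to $(D',X')$. Lemma~\ref{lem:support} and induction give both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	By Lemma~\ref{lem:repeat} we may assume $t=1$. The listed codes attain the bound, and a code attaining a valid bound of this form has no zero positions.
	The case $a=0$ is trivial. A ternary code is $3$-divisible if and only if it is self-orthogonal, which settles $(q,a)=(3,1)$.

	Let $q$ be an odd prime or a power of $2$. Lemma~\ref{lem:pair} with $D=X=C$ proves the bound by induction on $a$.
	Every code is spanned by its words of minimal support. So in the case of equality, $C$ is spanned by words of weight $\Delta$.

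	Now let $q=p^f$ with $p$ odd, $f\geq2$ and $a\geq1$. Concatenating $C$ with $\Sim_p(f)$ multiplies all weights by $p^{f-1}$.
	The result is a $p^r$-divisible $[n[f]_p,fk]_p$ code with $r=(a+1)f-1\geq3$. The prime case gives
	\[
		fk\leq\frac{(a+1)f\cdot n[f]_p}{[(a+1)f]_p}=\frac{(a+1)fn}{[a+1]_q}.
	\]
	In the case of equality, the concatenated code is spanned by words of weight $p^r$. So $C$ is again spanned by words of weight $\Delta$.

	In both situations, Lemma~\ref{lem:KK} shows that an extremal code is a direct sum of codes $q^{a+1-j}\cdot\Sim_q(j)$ with $j\leq a+1$.
	Such a summand has rate $j/\bigl(q^a(1+q^{-1}+\dots+q^{1-j})\bigr)$, which is strictly increasing in $j$. Hence $j=a+1$ for all summands.
\end{proof}

\begin{Remark}\label{rem:other}
	Let $q=p^f$ be odd and $\Delta=tp^\nu$ with $p\nmid t$ and arbitrary $\nu\geq1$. The same concatenation shows that every $\Delta$-divisible $[n,k]_q$ code satisfies
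	\[
		k\leq\Bigl(\frac\nu f+1\Bigr)\frac{(q-1)\,n}{t\,(qp^\nu-1)}.
	\]
	This improves the estimate $(\frac\nu f+1)\frac n\Delta$ that follows from Ward's bound. We do not claim that it is sharp if $f\nmid\nu$.
\end{Remark}

\section{An application}

A \emph{partial $j$-spread} in $\F_q^v$, where $v\geq j$, is a set of $j$-dimensional subspaces that pairwise intersect trivially. Its \emph{holes} are the one-dimensional subspaces not covered by it.
Divisibility is a standard tool for restricting the number of holes \cite{HKK}. Theorem~\ref{thm:main} restricts their position.

\begin{Corollary}
	Let $q\geq3$ and $j\geq2$. If a partial $j$-spread in $\F_q^v$ has $h$ holes, then they span a subspace of dimension at most $jh/[j]_q$.
	For $(q,j)\neq(3,2)$, equality holds only if the holes are the points of a family of $j$-dimensional subspaces whose sum is direct. In particular, the partial spread then extends to a spread.
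\end{Corollary}

\begin{proof}
	A hyperplane misses $q^{v-1}$ points in total, and it misses $0$ or $q^{j-1}$ points of each member of the partial spread.
	So the code whose columns represent the holes is $q^{j-1}$-divisible. Its length is $h$, and its dimension is that of the span of the holes.
	Apply Theorem~\ref{thm:main} with $t=1$ and $a=j-1$.
\end{proof}

\end{document}
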